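# Optimal linear approximation of Nikol'skii–Besov functions of mixed smoothness in the sup-norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact order of the approximation numbers of the embedding $S^t_{p,q}B(\mathbb T^d)\to L_\infty(\mathbb T^d)$ for $2\le p<q\le\infty$, every $t>1/p$ and every $d\ge2$, and also for $1\le p<2<q\le\infty$ and $t>2-1/q$. This includes the classical Nikol'skii classes. In all these cases hyperbolic crosses, and all other convolution operators, miss the optimal order by at least a power of the logarithm. The optimal measurements add up pieces of a function taken from different frequency blocks and from distant parts of the torus, according to a combinatorial design.

## 1. Introduction

A basic question in high-dimensional approximation is how well functions of dominating mixed smoothness can be approximated by linear operators of given rank, and whether hyperbolic crosses are optimal for this purpose. The survey [4] describes the large body of work on it. Errors measured in the sup-norm have been the least accessible case.

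For Hilbert spaces $F$ defined by weighted Fourier coefficients, Cobos, Kühn and Sickel [2] gave a complete answer:
$$a_n(I_d:F\to L_\infty)=\Big(\sum_{j\ge n}a_j(I_d:F\to L_2)^2\Big)^{1/2}. \tag{1.1}$$
Here Fourier partial sums are optimal, and $L_\infty$ may be replaced by the Wiener algebra. For $H^t_{\rm mix}=S^t_{2,2}B$ the resulting order, first found by Temlyakov [15], is $n^{-t+1/2}(\log n)^{(d-1)t}$.

We study the same problem for the spaces $S^t_{p,q}B$ with $q>\max(p,2)$. The main examples are the Nikol'skii spaces $S^t_{p,\infty}B$ of functions with bounded mixed differences. Their linear widths in $L_u$, $u<\infty$, were studied by Galeev [5] and by Malykhin and Ryutin [9]; see also [4]. Gelfand numbers for $q=p$ are treated in [11]. Recently Bilyk, Neumayer and Ullrich [1] obtained sharp bounds for Kolmogorov and entropy numbers of such classes in $L_\infty$. These do not determine the approximation numbers, which for $p<\infty$ are larger by a power of $n$. To our knowledge, the order of the approximation numbers in $L_\infty$ was unknown for all $d\ge2$ and $q>\max(p,2)$.

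Let $2\le p<q\le\infty$ and $\alpha=t-1/p>0$, and let primes denote conjugate indices. Hyperbolic crosses give the error
$$n^{-\alpha}(\log n)^{(d-1)(\alpha+1/q')}. \tag{1.2}$$
For $p=2$ this is also what (1.1) would predict. We prove that (1.2) is never the optimal order. The optimal order is
$$n^{-\alpha}\cdot\begin{cases}(\log n)^{(d-1)(\alpha+1/p')},&\alpha>1/q',\\ (\log n)^{(d-1)(\alpha+1/p')}(\log\log n)^{1/p'+1/q'},&\alpha=1/q',\\ (\log n)^{(d-1)(\alpha q'/p'+1/q')},&\alpha<1/q'.\end{cases} \tag{1.3}$$
Thus the fine index $q$ disappears for large smoothness. For instance, if $t>3/2$, then $S^t_{2,\infty}B$ is no harder to approximate in the sup-norm than the much smaller space $H^t_{\rm mix}$.

A small example explains the gain. Take $\kappa$ dyadic blocks of a function, cut the torus into $\kappa$ slabs, and let $c_{\sigma,u}$ be the vector of samples of block $\sigma$ in slab $u$. Measure only the sums $c_{\sigma,u}+c_{u,\sigma}$, which is about half of the data. If they vanish, then
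$$\sum_\sigma|c_{\sigma,u}|_\infty=\sum_\sigma|c_{u,\sigma}|_\infty .$$
The left side controls the function in slab $u$. The right side involves a single block, so Hölder's inequality costs $\kappa^{1/p'}$ instead of $\kappa^{1/q'}$.

Transposition, and a generalization of it by designs, was used by Malykhin and Ryutin [10] to show that certain balls in mixed norms have small Kolmogorov widths. The same principle underlies coded caching [8, 16]. We need a version that is sharp for all relevant compression ratios, handles many levels at once, and uses few enough slabs to fit on the torus. We build it from the designs of Nisan and Wigderson [12]. The matching lower bound corrects a test function inside a random set of blocks. Its leave-one-out step is familiar from the analysis of leverage scores [3].

For $p<2$ we obtain the exact order when $t>2-1/q$; smaller $t$ remain open in that case. Unlike [2], we do not track the dependence of constants on $d$.

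Section 2 collects notation and tools. Section 3 contains a general upper and a general lower estimate. In Section 4 we derive the asymptotic orders and compare them with Fourier methods.

## 2. Preliminaries

Throughout, $d\ge2$, and $\mathbb T^d=[0,2\pi]^d$ carries the normalized Lebesgue measure. We write $\|f\|_p$ for the $L_p$-norm, $|x|_p$ for the $p$-norm of a vector, and $|E|$ for the cardinality of a set. The usual modifications apply if $q=\infty$. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $d,p,q,t$ and the function $\psi$ below. We write $a\sim b$ if $a\lesssim b\lesssim a$.

As in [2], fix a non-negative $\psi\in C_0^\infty(\mathbb R)$ that equals $1$ on $[-1,1]$, is supported in $[-3/2,3/2]$, and satisfies $\psi(\xi/2)\ge\psi(\xi)$. Put $\varphi_0=\psi$ and $\varphi_j(\xi)=\psi(2^{-j}\xi)-\psi(2^{1-j}\xi)$ for $j\ge1$. For $\ell\in\mathbb N_0^d$ define the *block*
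$$f_\ell(x)=\sum_{k\in\mathbb Z^d}\prod_{r=1}^d\varphi_{\ell_r}(k_r)\,\widehat f(k)e^{\mathrm ikx},\qquad [f_\ell]_p=2^{|\ell|_1/p}\|f_\ell\|_p .$$
We call $|\ell|_1$ the *level* of the block. With $\alpha=t-1/p>0$, the norm of $S^t_{p,q}B=S^t_{p,q}B(\mathbb T^d)$ is
$$\|f|S^t_{p,q}B\|=\Big(\sum_{\ell}\big(2^{\alpha|\ell|_1}[f_\ell]_p\big)^q\Big)^{1/q}. \tag{2.1}$$

The approximation and Gelfand numbers of an operator $R:X\to Y$ are
$$a_n(R)=\inf\{\|R-R_0\|:\operatorname{rank}R_0<n\},\qquad c_n(R)=\inf\{\|R|_L\|:\operatorname{codim}L<n\}.$$
They coincide if $Y=L_\infty$, because this space has the metric extension property [13, Section 11.5]. So we may work with subspaces of finite codimension.

For $\nu\in\mathbb Z^d$ let $y^\ell_\nu=(2\pi\nu_r2^{-\ell_r-3})_{r=1}^d$. These points form a grid $\Gamma_\ell\subset\mathbb T^d$ with $2^{|\ell|_1+3d}$ elements. Let $\nu_\ell(x)$ have the coordinates $\lfloor2^{\ell_r+3}x_r/2\pi\rfloor$. The next lemma is standard.

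**Lemma 2.1.** *Let $1\le p<\infty$, and let $g$ be a trigonometric polynomial with frequencies $|k_r|\le2^{\ell_r+1}$. Then*

(i) $\sum_{y\in\Gamma_\ell}|g(y)|^p\lesssim2^{|\ell|_1}\|g\|_p^p$ *and* $\sum_{y\in\Gamma_\ell}|g(y)|^2=|\Gamma_\ell|\,\|g\|_2^2$;

(ii) $|g(x)|\lesssim\sum_{v\in\mathbb Z^d}\prod_r(1+|v_r|)^{-3}\,|g(y^\ell_{\nu_\ell(x)+v})|$.

*Proof.* Let $V$ be the polynomial with Fourier coefficients $\prod_r\psi(2^{-\ell_r-1}k_r)$. Then $g=g*V$, and Poisson summation gives
$$|V(x)|\lesssim2^{|\ell|_1}\prod_r\sum_{a\in\mathbb Z}(1+2^{\ell_r}|x_r+2\pi a|)^{-3}.$$
Hence $\|V\|_1\lesssim1$ and $\sum_{y\in\Gamma_\ell}|V(y-x)|\lesssim2^{|\ell|_1}$. Summing $|g(y)|^p\lesssim(|g|^p*|V|)(y)$ over the grid proves the inequality in (i). The mean over $\Gamma_\ell$ integrates all frequencies $|k_r|<2^{\ell_r+3}$ exactly. Applied to $|g|^2$ this gives the identity in (i), and applied to $g(\cdot)V(x-\cdot)$ it gives (ii). ∎

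In particular $\|f_\ell\|_\infty\lesssim[f_\ell]_p$. By Hölder's inequality,
$$\sum_{|\ell|_1\ge\mu}\|f_\ell\|_\infty\lesssim2^{-\alpha\mu}\mu^{(d-1)/q'}\|f|S^t_{p,q}B\|,\qquad \mu\ge1. \tag{2.2}$$
The condition that $f_\ell=0$ for all $|\ell|_1<\mu$ has codimension $\lesssim2^\mu\mu^{d-1}$. Together with (2.2) this gives the bound (1.2).

We use two classical results.

**(T)** *Temlyakov's inequality* [14, Chapter 1]. Let $2\le p<\infty$, and let $g_\ell$ be finitely many polynomials with frequencies $2^{\ell_r-1}\le|k_r|<2^{\ell_r}$. Then
$$\Big\|\sum_\ell g_\ell\Big\|_p^p\lesssim\sum_\ell2^{|\ell|_1(p/2-1)}\|g_\ell\|_2^p .$$

**(K)** *The theorem of Kashin, Garnaev and Gluskin* [6, 7]. For all $N\in\mathbb N$ and $G\ge1$ there is a subspace of $\mathbb C^N$ of codimension at most $N/G$ on which $|c|_2\le C\sqrt{G\log(eG)/N}\,|c|_1$. Here $C$ is an absolute constant.

## 3. General results

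In this section $2\le p<q\le\infty$ and $t>1/p$. We abbreviate $a_n=a_n(I_d:S^t_{p,q}B\to L_\infty)$.

We begin with a finite-dimensional lemma. In its application $j$ will be a level, $\sigma$ a block, and $u$ a slab.

**Lemma 3.1.** *Let $A\ge1$ and $J\ge0$ be integers, and let $h\ge2$ be a power of two with $h\ge A$ and $h^d\ge2^J$. Put $\Sigma=\{0,1\}^A$. There is a set $U$, whose cardinality is a power of two with $\log_2|U|\le(J+1)(Ah+J)$, that has the following property.*

*Let $B\in\mathbb N$ and $\theta_0,\dots,\theta_J>0$. For arrays $c=(c_{j,\sigma,u})$ with $0\le j\le J$, $\sigma\in\Sigma$, $u\in U$ and $c_{j,\sigma,u}\in\mathbb C^{2^jB}$, put*
$$X_{j,\sigma}=\Big(\sum_{u}|c_{j,\sigma,u}|_p^p\Big)^{1/p},\qquad X_j=\Big(\sum_\sigma X_{j,\sigma}^q\Big)^{1/q}.$$
*Then there is a subspace of codimension at most $2^A|U|B$ on which*
$$\max_{u\in U}\sum_{j,\sigma}|c_{j,\sigma,u}|_\infty\le2^d\,2^{A/p'}\,|(\theta_j^{-1})_j|_{p'}\sum_{j=0}^J\theta_j2^{j/q'}X_j . \tag{3.1}$$

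*Proof. Step 1. The design.* Let $\mathbb F$ be the field with $h$ elements, and fix distinct $\xi_1,\dots,\xi_A\in\mathbb F$. For each $j$ choose a set $Z_j$ of $2^j$ polynomials over $\mathbb F$ of degree less than $d$.

A *table* is a map $T:\{1,\dots,A\}\times\mathbb F\to\{0,1\}$. A polynomial $z$ *reads* from $T$ the word
$$\sigma(T,z)=\big(T(a,z(\xi_a))\big)_{a=1}^A\in\Sigma .$$
Two different polynomials read at most $d-1$ common entries.

Let $\mathcal T$ be the set of all tuples $\mathbf T=(T_0,\dots,T_J)$ of tables, and put
$$U=\mathcal T\times Z_0\times\dots\times Z_J .$$
This set has the required size. For $u=(\mathbf T,z_0,\dots,z_J)$, let $\mathbf T^{j,\sigma}$ be the tuple obtained from $\mathbf T$ by writing $\sigma$ into the entries of $T_j$ read by $z_j$. Define
$$\pi_j:\Sigma\times U\to\mathcal T\times Z_j,\qquad\pi_j(\sigma,u)=(\mathbf T^{j,\sigma},z_j).$$
In the fibre over $(\mathbf T',z)$, the word $\sigma$ must equal $\sigma(T'_j,z)$. The free data are the $A$ overwritten entries and the polynomials $z_i$ with $i\ne j$. Hence every fibre has $2^A|U|/(2^j|\mathcal T|)$ elements.

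*Step 2. The subspace.* Let the *packet* $C_j(\mathbf T',z)$ be the concatenation, in a fixed order, of the vectors $c_{j,\sigma,u}$ with $\pi_j(\sigma,u)=(\mathbf T',z)$. We call $\sigma(T_j',z)$ its *label*. Different packets consist of different entries of $c$. All packets, for all $j$, have the same length $2^A|U|B/|\mathcal T|$. We impose the conditions
$$\sum_{i=0}^J\theta_i\sum_{z\in Z_i}C_i(\mathbf T',z)=0\qquad\text{for all }\mathbf T'\in\mathcal T. \tag{3.2}$$
These are $2^A|U|B$ scalar equations.

*Step 3. The estimate.* Fix $u=(\mathbf T,z_0,\dots,z_J)$, and let $\mathcal I$ be the set of pairs $(j,\sigma)$ with $\sigma\ne\sigma(T_j,z_j)$. The $J+1$ pairs outside $\mathcal I$ contribute at most
$$\sum_jX_j\le|(\theta_j^{-1})_j|_{p'}\sum_j\theta_jX_j \tag{3.3}$$
to the left side of (3.1).

The vector $c_{j,\sigma,u}$ is part of the packet $C_j(\mathbf T^{j,\sigma},z_j)$. Solving (3.2) for this packet, we obtain
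$$\sum_{(j,\sigma)\in\mathcal I}|c_{j,\sigma,u}|_\infty\le\sum_{i=0}^J\theta_i\sum_{(j,\sigma,z)\in\mathcal N_i}\theta_j^{-1}\,|C_i(\mathbf T^{j,\sigma},z)|_p , \tag{3.4}$$
where $\mathcal N_i$ consists of the triples with $(j,\sigma)\in\mathcal I$, $z\in Z_i$ and $(i,z)\ne(j,z_j)$.

Fix $i$. The tuples $\mathbf T^{j,\sigma}$, $(j,\sigma)\in\mathcal I$, are pairwise different. So no packet occurs twice in the inner sum.

Next we count the labels of these packets. If $j\ne i$, the label is $\sigma(T_i,z)$. If $j=i$, then $z\ne z_i$, and the label can differ from $\sigma(T_i,z)$ only at the at most $d-1$ positions read by both $z$ and $z_i$. Thus each $z\in Z_i$ produces at most $2^{d-1}$ labels, and all labels lie in a set $W_i\subset\Sigma$ with $|W_i|\le2^{d-1+i}$. Consequently
$$\Big(\sum_{\mathcal N_i}|C_i(\mathbf T^{j,\sigma},z)|_p^p\Big)^{1/p}\le\Big(\sum_{\tau\in W_i}X_{i,\tau}^p\Big)^{1/p}\le2^{(d-1+i)(1/p-1/q)}X_i .$$
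Moreover $\sum_{\mathcal N_i}\theta_j^{-p'}\le2^{A+i}\sum_j\theta_j^{-p'}$. Since $1/p'+1/p-1/q=1/q'$, Hölder's inequality bounds the inner sum in (3.4) by
$$2^{d-1}\,2^{A/p'}\,|(\theta_j^{-1})_j|_{p'}\,2^{i/q'}X_i .$$
Adding (3.3) proves (3.1). ∎

**Theorem 3.2.** *There are constants $m_0$ and $C_0$, depending only on $d$, with the following property. Let $m\ge m_0$, $\kappa=m^{d-1}$, $J\in\mathbb N_0$ with $2^J\le\kappa$, and $\theta_0,\dots,\theta_J>0$. Then for $n\ge C_02^m\kappa$,*
$$a_n\lesssim2^{-\alpha m}\Big(\kappa^{1/p'}\,|(\theta_j^{-1})_j|_{p'}\,\big|(\theta_j2^{j(1/q'-\alpha)})_j\big|_{q'}+2^{-\alpha J}\kappa^{1/q'}\Big).$$

*Proof. Step 1. Choice of parameters.* Let $A=\lceil(d-1)\log_2(2m)\rceil$, and let $h$ be the least power of two with $h\ge\max(A,\kappa^{1/d})$. Then $2^A\sim\kappa$, and Lemma 3.1 provides a set $U$ with
$$\log_2|U|\lesssim m^{1-1/d}(\log m)^2 .$$
Choose $m_0$ so large that $|U|\le2^{m/d}$ and $m+J+1\le2m$. Each of the levels $m,\dots,m+J$ then contains at most $2^A$ blocks.

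*Step 2. The subspace.* We require $f_\ell=0$ for $|\ell|_1<m$. Split the indices with $m\le|\ell|_1\le m+J$ into classes $\Lambda^1,\dots,\Lambda^d$ such that $\ell_r\ge m/d$ for $\ell\in\Lambda^r$.

Fix $r$. Divide the range of $x_r$ into $|U|$ equal half-open intervals, and index the resulting slabs by $U$. For $\ell\in\Lambda^r$ the number $|U|$ divides $2^{\ell_r+3}$. So if $\ell$ has level $m+j$, each slab contains exactly $2^jB$ points of $\Gamma_\ell$, where $B=2^{m+3d}/|U|$.

For each $j$, assign different words $\sigma\in\Sigma$ to the indices $\ell\in\Lambda^r$ of level $m+j$. Let $c_{j,\sigma,u}$ be the vector of values of $f_\ell$ at the points of $\Gamma_\ell$ in slab $u$, and put $c_{j,\sigma,u}=0$ for unused words. We require that this array lies in the subspace of Lemma 3.1. Doing so for every $r$, we have imposed $\lesssim2^m\kappa$ continuous linear conditions in total.

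*Step 3. The error.* Let $f$ satisfy these conditions and $\|f|S^t_{p,q}B\|\le1$. Fix $r$. By Lemma 2.1(i) and (2.1), $X_j\lesssim2^{-\alpha(m+j)}F_j$ with $|(F_j)_j|_q\le1$. Hence the right side of (3.1) is at most a constant times
$$E:=2^{-\alpha m}\kappa^{1/p'}\,|(\theta_j^{-1})_j|_{p'}\,\big|(\theta_j2^{j(1/q'-\alpha)})_j\big|_{q'} .$$
Fix $x\in\mathbb T^d$ and $v\in\mathbb Z^d$. For every $\ell\in\Lambda^r$, the $r$-th coordinate of $y^\ell_{\nu_\ell(x)+v}$ is within $2\pi(|v_r|+1)/|U|$ of $x_r$. All these points therefore lie in at most $2|v_r|+3$ slabs, and (3.1) gives
$$\sum_{\ell\in\Lambda^r}|f_\ell(y^\ell_{\nu_\ell(x)+v})|\lesssim(1+|v_r|)E .$$
By Lemma 2.1(ii), $\sum_{\ell\in\Lambda^r}|f_\ell(x)|\lesssim E$. The levels above $m+J$ contribute $\lesssim2^{-\alpha(m+J)}\kappa^{1/q'}$ by (2.2). This bounds the Gelfand number, and hence $a_n$. ∎

We turn to lower estimates. For $\ell\in\{2,3,\dots\}^d$ put
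$$\rho(\ell)=\{k\in\mathbb Z^d:3\cdot2^{\ell_r-2}\le k_r<2^{\ell_r}\text{ for all }r\},\qquad b_\ell=|\rho(\ell)|=2^{|\ell|_1-2d}.$$
Let $H_\ell$ be the space of polynomials with frequencies in $\rho(\ell)$. The multiplier that defines $f_\ell$ equals $1$ on $\rho(\ell)$, and all other multipliers vanish there. So the blocks of a function in $\bigoplus_\ell H_\ell$ are exactly its components.

**Theorem 3.3.** *There is $\varepsilon>0$, depending only on $d,p,\psi$, with the following property. Let $\Lambda\subset\{2,3,\dots\}^d$ be finite, $0<\vartheta\le\min_{\ell\in\Lambda}b_\ell$, and $1\le n\le\varepsilon\vartheta|\Lambda|$. Then*
$$a_n\gtrsim\frac{|\Lambda|}{\big(\sum_{\ell\in\Lambda}2^{\alpha q|\ell|_1}\big)^{1/q}+|\Lambda|^{1/p}\max_{\ell\in\Lambda}2^{\alpha|\ell|_1}(\vartheta/b_\ell)^{1/q'}} .$$

*Proof.* Let $H=\bigoplus_{\ell\in\Lambda}H_\ell$. Let $L\subset H$ have codimension less than $n$, and suppose that $\|f\|_\infty\le\gamma\|f|S^t_{p,q}B\|$ on $L$. It suffices to bound $\gamma$ from below.

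*Step 1. A Hilbert structure.* Equip $H$ with the norm $\|f\|_H^2=\sum_\ell b_\ell\|f_\ell\|_2^2$, and let $P_\ell$ be the orthogonal projection onto $H_\ell$. The function
$$K_{\ell,x}(y)=b_\ell^{-1}\sum_{k\in\rho(\ell)}e^{\mathrm ik(y-x)}$$
satisfies $\langle f,K_{\ell,x}\rangle_H=f_\ell(x)$ and $\|K_{\ell,x}\|_H=1$. For every operator $R$ on $H$,
$$\int\|RK_{\ell,x}\|_H^2\,dx=b_\ell^{-1}\|RP_\ell\|_{HS}^2 , \tag{3.5}$$
where $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm. For $g\in H_\ell$ we have $\|g\|_\infty\le\|g\|_H$. Since $\|g\|_p^p\le\|g\|_\infty^{p-2}\|g\|_2^2$, this gives $[g]_p\lesssim\|g\|_H$.

For $S\subset\Lambda$ let $H_S=\bigoplus_{\ell\in S}H_\ell$. Let $Q_S$ be the orthogonal projection onto the orthogonal complement of $L\cap H_S$ in $H_S$. Its rank is less than $n$.

*Step 2. A random set of blocks.* Put each $\ell\in\Lambda$ into $S$ independently with probability $\delta_\ell=\vartheta/b_\ell$. Define
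$$Q^\ell=Q_{S\cup\{\ell\}},\qquad\tau_\ell=\operatorname{tr}(P_\ell Q^\ell)=\|P_\ell Q^\ell\|_{HS}^2 .$$
The number $\tau_\ell$ is independent of the event $\ell\in S$, and $Q^\ell=Q_S$ on this event. Therefore
$$\mathbb E\sum_{\ell\in\Lambda}\frac{\tau_\ell}{b_\ell}=\frac1\vartheta\,\mathbb E\sum_{\ell\in S}\operatorname{tr}(P_\ell Q_S)\le\frac n\vartheta\le\varepsilon|\Lambda| . \tag{3.6}$$

*Step 3. The test function.* For $x\in\mathbb T^d$ put
$$f^x=\sum_{\ell\in\Lambda}(K_{\ell,x}-Q^\ell K_{\ell,x})\in L .$$
We write $f^x=\sum_{\ell\in\Lambda}v^x_\ell+\sum_{\ell'\in S}w^x_{\ell'}$, where
$$v^x_\ell=P_\ell(K_{\ell,x}-Q^\ell K_{\ell,x}),\qquad w^x_{\ell'}=-\sum_{\ell\ne\ell'}P_{\ell'}Q^\ell K_{\ell,x}.$$
Then $\|v_\ell^x\|_H\le1$, so that $[v^x_\ell]_p\lesssim1$. Also $v^x_\ell(x)=1-\|Q^\ell K_{\ell,x}\|_H^2$.

To estimate $w^x_{\ell'}$, fix $y$ and regard its value as a function of $x$:
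$$\overline{w^x_{\ell'}(y)}=-\sum_{\ell\ne\ell'}g_\ell(x),\qquad g_\ell=P_\ell Q^\ell K_{\ell',y}\in H_\ell,\qquad\|g_\ell\|_H\le1 .$$
By (T) and $p\ge2$,
$$\int|w^x_{\ell'}(y)|^p\,dx\lesssim\sum_{\ell\ne\ell'}b_\ell^{-1}\|g_\ell\|_H^p\le\sum_{\ell\ne\ell'}b_\ell^{-1}\|P_\ell Q^\ell K_{\ell',y}\|_H^2 .$$
Multiply by $b_{\ell'}$, integrate in $y$ using (3.5), and sum over $\ell'\in S$. This gives
$$\int\sum_{\ell'\in S}[w^x_{\ell'}]_p^p\,dx\lesssim\sum_\ell b_\ell^{-1}\sum_{\ell'}\|P_\ell Q^\ell P_{\ell'}\|_{HS}^2=\sum_\ell\frac{\tau_\ell}{b_\ell}. \tag{3.7}$$
Now put
$$Y=\sum_{\ell\in\Lambda}\|Q^\ell K_{\ell,x}\|_H^2+\sum_{\ell'\in S}[w^x_{\ell'}]_p^p .$$
By (3.5)–(3.7) there is a point $x$, *not depending on $S$*, with $\mathbb EY\le C_1\varepsilon|\Lambda|$. We fix this point. With probability at least $3/4$ we have $Y\le4C_1\varepsilon|\Lambda|$.

Since $\|w^x_{\ell'}\|_\infty\lesssim[w^x_{\ell'}]_p$, Hölder's inequality gives
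$$|f^x(x)|\ge|\Lambda|-Y-C_2|\Lambda|^{1/p'}Y^{1/p}.$$
Here $C_1$ and $C_2$ depend only on $d,p,\psi$. If $\varepsilon$ is small enough, then with probability at least $3/4$,
$$|f^x(x)|\ge|\Lambda|/2\qquad\text{and}\qquad Y\le|\Lambda| . \tag{3.8}$$

*Step 4. Duality.* By the Hahn–Banach theorem, the functional $f\mapsto f(x)$ extends from $L$ to a functional $\lambda$ on $H$ whose norm with respect to (2.1) is at most $\gamma$. Let $\eta_\ell$ be the norm of $\lambda|_{H_\ell}$ with respect to $[\,\cdot\,]_p$. Then
$$\sum_{\ell\in\Lambda}(2^{-\alpha|\ell|_1}\eta_\ell)^{q'}\le\gamma^{q'} .$$
The numbers $\eta_\ell$ do not depend on $S$. With $M=\max_\ell2^{\alpha|\ell|_1}\delta_\ell^{1/q'}$ we therefore have $\mathbb E\sum_{\ell\in S}\eta_\ell^{q'}\le(\gamma M)^{q'}$. As $q'<p'$, with probability at least $1/2$,
$$\Big(\sum_{\ell\in S}\eta_\ell^{p'}\Big)^{1/p'}\le\Big(\sum_{\ell\in S}\eta_\ell^{q'}\Big)^{1/q'}\le2\gamma M . \tag{3.9}$$
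Choose $S$ satisfying both (3.8) and (3.9). Then
$$\frac{|\Lambda|}2\le|\lambda(f^x)|\lesssim\sum_{\ell\in\Lambda}\eta_\ell+\Big(\sum_{\ell\in S}\eta_\ell^{p'}\Big)^{1/p'}Y^{1/p}\lesssim\gamma\Big(\Big(\sum_{\ell\in\Lambda}2^{\alpha q|\ell|_1}\Big)^{1/q}+M|\Lambda|^{1/p}\Big).$$
This is the required bound for $\gamma$. ∎

## 4. Applications

### 4.1. Embeddings of Besov spaces with $p\ge2$

**Theorem 4.1.** *Let $d\ge2$, $2\le p<q\le\infty$ and $\alpha=t-1/p>0$. Then, for $n\ge3$,*
$$a_n(I_d:S^t_{p,q}B\to L_\infty)\sim n^{-\alpha}\cdot\begin{cases}(\log n)^{(d-1)(\alpha+1/p')},&\alpha>1/q',\\ (\log n)^{(d-1)(\alpha+1/p')}(\log\log n)^{1/p'+1/q'},&\alpha=1/q',\\ (\log n)^{(d-1)(\alpha q'/p'+1/q')},&\alpha<1/q'.\end{cases}$$

*Proof.* For large $m$ put $\kappa=m^{d-1}$ and $J=\lfloor(1-q'/p')\log_2\kappa\rfloor$. Then $J\sim\log m$ and
$$2^{J/q'}\sim\kappa^{1/q'-1/p'}=\kappa^{1/p-1/q}. \tag{4.1}$$
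In the three cases let $\Theta$ be $1$, $J^{1/p'+1/q'}$ and $2^{J(1/q'-\alpha)}$, respectively. Put
$$R(m)=2^{-\alpha m}\kappa^{1/p'}\Theta .$$
If $n\sim2^m\kappa$, then $R(m)$ has the order stated in the theorem. Also $R(m+1)\sim R(m)$. By monotonicity of $a_n$, it is enough to prove $a_n\lesssim R(m)$ for $n\ge C_02^m\kappa$, and $a_n\gtrsim R(m)$ for $n\le c\,2^m\kappa$ with some $c>0$.

*Step 1. Estimate from above.* Apply Theorem 3.2 with $\theta_j=2^{j(\alpha-1/q')/2}$. Both sequences appearing there equal $(2^{j(1/q'-\alpha)/2})_{j=0}^J$, and the product of their two norms is $\sim\Theta$. By (4.1), the remaining term satisfies
$$2^{-\alpha J}\kappa^{1/q'}\sim\kappa^{1/p'}2^{J(1/q'-\alpha)}\lesssim\kappa^{1/p'}\Theta .$$

*Step 2. Estimate from below for $\alpha\ne1/q'$.* For $0\le j\le J$ let $\Lambda_j$ be the set of $\ell\in\{2,3,\dots\}^d$ of level $m+j$. Then $|\Lambda_j|\sim\kappa$. Theorem 3.3 with $\Lambda=\Lambda_j$ and $\vartheta=2^{m-2d}$ gives, for $n\le c\,2^m\kappa$,
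$$a_n\gtrsim\frac{2^{-\alpha(m+j)}\kappa}{\kappa^{1/q}+\kappa^{1/p}2^{-j/q'}} .$$
The choice $j=0$ settles the case $\alpha>1/q'$. By (4.1), the choice $j=J$ settles the case $\alpha<1/q'$.

*Step 3. Estimate from below for $\alpha=1/q'$.* Take $\Lambda=\bigcup_{0\le j\le J/2}\Lambda_j$ and $\vartheta=2^{m-2d}/J$. Then $|\Lambda|\sim\kappa J$ and $\vartheta|\Lambda|\sim2^m\kappa$. For every $\ell\in\Lambda$,
$$2^{\alpha|\ell|_1}(\vartheta/b_\ell)^{1/q'}=2^{\alpha m}J^{-1/q'} .$$
By (4.1),
$$\Big(\sum_{\ell\in\Lambda}2^{\alpha q|\ell|_1}\Big)^{1/q}\lesssim2^{\alpha m}\kappa^{(1/p+1/q)/2}\lesssim2^{\alpha m}(\kappa J)^{1/p}J^{-1/q'},$$
because $p<q$ and $J\sim\log\kappa$. Theorem 3.3 now gives $a_n\gtrsim2^{-\alpha m}(\kappa J)^{1/p'}J^{1/q'}=R(m)$. ∎

### 4.2. Embeddings of Besov spaces with $p<2$

**Theorem 4.2.** *Let $d\ge2$, $1\le p<2<q\le\infty$ and $t>2-1/q$. Then, for $n\ge2$,*
$$a_n(I_d:S^t_{p,q}B\to L_\infty)\sim n^{-t+1/2}(\log n)^{(d-1)t}.$$

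*Proof.* We have $S^t_{2,q}B\hookrightarrow S^t_{p,q}B\hookrightarrow S^t_{1,q}B$. So the lower estimate follows from Theorem 4.1, and it remains to prove the upper estimate for $p=1$.

Fix $s$ with $3/2-1/q<s<t-1/2$, and let $\kappa=m^{d-1}$. Require $f_\ell=0$ for $|\ell|_1<m$. For $|\ell|_1=m+j$ with $j\ge0$, require that the values of $f_\ell$ on $\Gamma_\ell$ lie in the subspace from (K) with $G_j=2^j(1+j)^{d+1}$. The number of conditions is
$$\lesssim2^m\kappa+\sum_{j\ge0}(m+j)^{d-1}2^m(1+j)^{-d-1}\lesssim2^m\kappa .$$
On the resulting subspace, Lemma 2.1(i) gives
$$\|f_\ell\|_2\lesssim\sqrt{G_j\log(eG_j)}\,\|f_\ell\|_1\lesssim2^{j(t-s)}\|f_\ell\|_1 .$$
Hence $\|f|S^s_{2,q}B\|\lesssim2^{-(t-s)m}\|f|S^t_{1,q}B\|$.

Since $s-1/2>1/q'$, Theorem 4.1 provides a subspace of $S^s_{2,q}B$ of codimension $\lesssim2^m\kappa$ on which
$$\|f\|_\infty\lesssim2^{-(s-1/2)m}\kappa^{1/2}\|f|S^s_{2,q}B\| .$$
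Intersecting the two subspaces yields $a_n\lesssim2^{-(t-1/2)m}\kappa^{1/2}$ for some $n\sim2^m\kappa$. This is the claim. ∎

### 4.3. Nikol'skii classes and comparison with Fourier methods

Let $\mathbf H^t_p$ be the unit ball of $S^t_{p,\infty}B$. Its linear widths are $\lambda_n(\mathbf H^t_p,L_\infty)=a_{n+1}(I_d:S^t_{p,\infty}B\to L_\infty)$. Taking $q=\infty$ above, we obtain the following.

**Corollary 4.3.** *Let $d\ge2$ and $2\le p<\infty$. Then*
$$\lambda_n(\mathbf H^t_p,L_\infty)\sim n^{-t+1/p}\cdot\begin{cases}(\log n)^{(d-1)(t+1-2/p)},&t>1+1/p,\\ (\log n)^{(d-1)(2-1/p)}(\log\log n)^{2-1/p},&t=1+1/p,\\ (\log n)^{(d-1)(1+(t-1/p)(1-1/p))},&1/p<t<1+1/p.\end{cases}$$
*For $1\le p<2$ and $t>2$ the order is $n^{-t+1/2}(\log n)^{(d-1)t}$.*

**Remark 4.4.** (i) No convolution operator of rank less than $n$ improves on (1.2). Such an operator annihilates all but fewer than $n$ of the functions $e^{\mathrm ikx}$. Let $m$ be minimal such that the union $D$ of the sets $\rho(\ell)$ of level $m$ has at least $2n$ elements. Let $f$ be the sum of the annihilated exponentials with $k\in D$. Then $f(0)\gtrsim2^mm^{d-1}$, while $\|f_\ell\|_p\le2^{m/p'}$ for $p\ge2$ by the Hausdorff–Young inequality. So the error is
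$$\gtrsim2^{-\alpha m}m^{(d-1)/q'},$$
which is (1.2). For $\alpha\ne1/q'$ this exceeds the optimal error by the factor
$$(\log n)^{(d-1)(1/p-1/q)\min(1,\alpha q')}.$$
For $p<2$ the lower bound just proved for $p=2$ persists, by embedding.

(ii) In [2] the targets $L_\infty$ and the Wiener algebra $\mathcal A$ give the same approximation numbers. For $S^t_{2,q}B$ with $q>2$, even their orders differ. Indeed, restrict to the frequencies in $D$, put $N=|D|$, and use $a_n(\mathrm{id}:\ell_\infty^N\to\ell_1^N)=N-n+1$ from [13, Theorem 11.11.4]. This shows that $a_n(I_d:S^t_{2,q}B\to\mathcal A)$ is at least of order (1.2).

(iii) The approximation numbers of $S^t_{2,q}B\to L_2$, $q>2$, have the order $n^{-t}(\log n)^{(d-1)(t+1/2-1/q)}$; see [4]. Inserting this into the right side of (1.1) gives (1.2). Thus (1.1) does not extend to these spaces, even up to constants.

(iv) Our lower estimates are proved for Gelfand numbers. They therefore hold for all deterministic algorithms that use fewer than $n$ linear measurements, including adaptive and nonlinear ones.
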